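# Hearing a low-rank connection: a short proof by broken geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cekić and Lefeuvre showed that on a closed negatively curved manifold with simple length spectrum, the spectrum of the Bochner Laplacian determines a connection of low rank. We give a short proof that uses no hyperbolic dynamics. The non-Abelian Livšic theory of the original proof is replaced by the Gauss–Bonnet formula for a triangle and an explicit formula for an invariant section. Apart from the classical wave trace formula, only textbook facts are used. We also correct the complex case of the statement, where conjugation must be allowed for.

## 1. Introduction

### The theorem

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n+1\ge 3$ with negative sectional curvature. A *bundle* is a smooth Euclidean or Hermitian vector bundle over $M$ with a metric connection. We write $E_1\cong E_2$ if there is a parallel linear isometry between them, that is, a gauge equivalence. Two bundles are *isospectral* if their Bochner Laplacians $\nabla^*\nabla$ have the same eigenvalues with multiplicities.

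The length spectrum is *simple* if distinct closed geodesics, iterates included, have distinct lengths. Here a geodesic is necessarily identified with its reverse.

Let $q(n)$ be the least $r\geq1$ for which there is a non-constant polynomial map $\mathbb S^n\to\mathbb S^r$. By Wood [16], $n/2<q(n)\le n$.

**Theorem 1.** *Suppose that $M$ has simple length spectrum. Let $E_1,E_2$ be bundles over $\mathbb F=\mathbb R$ or $\mathbb C$, of real rank at most $q(n)$.*

*(a) If $\mathbb F=\mathbb R$, they are isospectral if and only if $E_1\cong E_2$.*

*(b) If $\mathbb F=\mathbb C$, they are isospectral if and only if $E_1\cong A\oplus B$ and $E_2\cong A\oplus\overline B$ for some bundles $A,B$, possibly zero.*

This is the main theorem of Cekić and Lefeuvre [5, Theorem 1.1], with the same hypotheses and rank bounds, and with one necessary correction.

The statement in [5] concludes that $E_1\cong E_2$ in the complex case too, and this is false. Take a real 1-form $\omega$ with $d\omega\neq0$. The connections $d\pm i\omega$ on $M\times\mathbb C$ have different curvatures, so they are not gauge equivalent. But complex conjugation intertwines their Laplacians. The discrepancy arises because a closed geodesic and its reverse both contribute to the wave trace, which therefore sees only the real part of the trace of the holonomy. Part (b) describes the resulting ambiguity exactly. The same example shows that the isomorphism in (a) cannot be required to preserve given orientations. We do not assume orientability.

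When the full traces are known, uniqueness holds over both fields. Write $P^i_c$ for parallel transport in $E_i$ along a curve $c$.

**Theorem 2.** *Let $E_1,E_2$ be bundles over $\mathbb F=\mathbb R$ or $\mathbb C$, of real rank at most $q(n)$. If $\operatorname{tr}P^1_\gamma=\operatorname{tr}P^2_\gamma$ for every oriented closed geodesic $\gamma$, then $E_1\cong E_2$.*

In [5, Theorem 4.5] this is obtained from primitive geodesics alone. Theorem 1 does not need that refinement, and we do not reprove it.

### Previous work and what is new

The holonomy problem for line bundles was solved by Paternain [14]. Local results in arbitrary rank, and global ones for special classes of connections, are in [6]. The only proof I know of the low-rank theorem is that of [5]. After the trace formula, it rests on two substantial results.

1. The non-Abelian Livšic theorem of [6] gives a smooth flow-invariant isometry between the pullbacks of $E_1$ and $E_2$ to the unit tangent bundle $SM$. Its proof uses stable and unstable holonomies, a monoid of homoclinic orbits, the shadowing lemma, and a regularity theorem of Bonthonneau and Lefeuvre.
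2. A theorem of Guillarmou, Paternain, Salo and Uhlmann [13, Theorem 4.1] says that smooth invariant sections are polynomial in the velocity. A short deduction from the twisted Pestov identity is in [7, Corollary 4.2]. That identity is interpreted as a Weitzenböck formula in [8].

We keep this outline, and the use of characters from [6], but quote neither result. **The new contribution is an elementary replacement for step 1.** Lemma 3 bounds the difference of the traces around any geodesic polygon by its total turning. Lemma 4 then writes down an invariant section, using a supremum over broken geodesics. The only dynamical input is Poincaré recurrence. We use neither the Anosov property nor the existence of a dense orbit.

The section so obtained is Lipschitz, and no regularity theorem is needed: Lemma 5 proves step 2 for Lipschitz sections. Its method is that of [13, 7, 8], and we derive the required identity directly.

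Several ideas have precedents. Estimating holonomy by the area of geodesic triangles goes back to Barge and Ghys [2]; see [3] for the non-commutative case. Cutting corners is Birkhoff's curve shortening. Optimizing over pseudo-orbits, with a penalty for the jumps, is used to construct Lyapunov functions in [11, 1] and scalar sub-actions in [15]. The averaging in Lemma 4 is Steiner's formula for the centre of a convex body. The group $H$ in Section 5 plays the role of Brin's transitivity group [4].

### Notation

Rescale the metric so that all sectional curvatures are at most $-1$. The curvature of a bundle is denoted by $F$, and $\|F\|$ is the maximum of the operator norm of $F(a,b)$ over orthonormal pairs $a,b$.

For a bundle $V$, a *section over $SM$* assigns a vector $u(x,v)\in V_x$ to each $(x,v)\in SM$. It is *invariant* if $u(\gamma(t),\dot\gamma(t))$ is parallel along every unit-speed geodesic $\gamma$.

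## 2. Polygons that turn little

A *broken geodesic* is a concatenation of one or more non-constant geodesic segments, called its sides. A *polygon* is a closed broken geodesic. Its *total turning* $\tau(c)$ is the sum, over all vertices, of the angle in $[0,\pi]$ between the incoming and outgoing velocities. Put
$$\chi(c)=\operatorname{tr}P^1_c-\operatorname{tr}P^2_c .$$

**Lemma 3.** *If $\chi$ vanishes on closed geodesics, there is a constant $C$ such that $|\chi(c)|\le C\tau(c)$ for every polygon $c$.*

*Proof.* Let $r_i$ and $F_i$ be the rank and curvature of $E_i$. Set
$$C=\sum_{i=1,2} r_i(1+\|F_i\|),\qquad G(c)=|\chi(c)|-C\tau(c).$$
We must show $G(c)\le0$. Since $|\chi|\le r_1+r_2$, we may assume $\tau(c)<\pi$.

*Cutting a corner.* Suppose $c$ has at least two sides. Lift two consecutive sides to segments $[x,y]$ and $[y,x']$ in the universal cover, and replace them by $[x,x']$. Call the resulting polygon $c'$. We claim that
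$$\tau(c')\le\tau(c),\qquad G(c')\ge G(c). \tag{1}$$

If the turning at $y$ is zero, the curve is unchanged. Otherwise that turning lies in $(0,\pi)$, so the triangle $xyx'$ is non-degenerate and $c'$ is strictly shorter than $c$. Let $\alpha,\beta,\alpha'$ be the angles at $x,y,x'$, and put $D=\pi-\alpha-\beta-\alpha'$. The cut removes the turning $\pi-\beta$ at $y$ and adds at most $\alpha+\alpha'$ elsewhere. Thus
$$\tau(c)-\tau(c')\ge D .$$

Fill the triangle with the geodesics from $y$ to the points of $[x,x']$. This ruled surface has geodesic sides, and its intrinsic curvature is at most $-1$ by the Gauss equation. Its angles at $x,x'$ are $\alpha,\alpha'$. Its cone angle at $y$ is at least $\beta$, being the length of a curve of unit vectors joining the directions of the two sides. By Gauss–Bonnet its area is at most $D$. In particular $D\geq 0$.

For a metric connection, the holonomy around a disc differs from the identity, in operator norm, by at most $\|F\|$ times the area. Hence
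$$|\chi(c)-\chi(c')|\le CD\le C\bigl(\tau(c)-\tau(c')\bigr),$$
which proves (1).

*Shortening.* Consider the one-sided polygons $b$ with $\tau(b)\le\tau(c)$ and $G(b)\ge G(c)$. Cutting corners repeatedly shows that there is at least one. Parametrized by initial vector and length, they form a closed subset of $SM\times[\operatorname{inj}(M),\infty)$. So there is a shortest one, $b$.

If $\tau(b)>0$, declare the midpoint of $b$ to be a second vertex and cut the original corner. By (1), this gives a shorter member of the same family, which is impossible. So $b$ is a closed geodesic, and $G(c)\le G(b)=0$. ∎

## 3. A formula for invariant sections

Let $z=(x,v)$ and $z'=(x',v')$ lie in $SM$. A *route* $c:z\to z'$ is a broken geodesic from $x$ to $x'$. Its *cost* $\kappa(c)$ is the sum of its interior turning angles, the angle between $v$ and its initial velocity, and the angle between its final velocity and $v'$.

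Cost is subadditive under concatenation, and forward orbit segments of the geodesic flow have cost zero. A route $z\to z$ is a polygon with $\tau(c)\le\kappa(c)$.

**Lemma 4.** *Let $V$ be a real bundle, $z_0=(x_0,v_0)\in SM$, and $p\in V_{x_0}$. Suppose that $P_{c_j}p\to p$ for every sequence of routes $c_j:z_0\to z_0$ with $\kappa(c_j)\to0$. Then $V$ has a Lipschitz invariant section $u$ over $SM$ with $u(z_0)=p$.*

*Proof.* Let $\mathcal B$ be the compact manifold of pairs $(z,\xi)$, where $z=(x,v)\in SM$ and $\xi$ is a unit vector of $V_x$. Fix a Riemannian distance $d$ on $\mathcal B$. The geodesic flow and parallel transport define a flow $\Phi_t$ on $\mathcal B$. It preserves the product of the Liouville measure and the round probability measure $d\xi$.

For $L>0$ define a real-valued function on $\mathcal B$ by
$$f(z,\xi)=\sup_{c:\,z_0\to z}\bigl(\langle P_cp,\xi\rangle-L\,\kappa(c)\bigr).$$

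*The function $f$ is invariant and Lipschitz.* Appending an orbit segment to a route costs nothing, so
$$f(b)\le f(\Phi_tb)\qquad(b\in\mathcal B,\ t\ge0). \tag{2}$$

Next let $b=(z,\xi)$ and $b'=(z',\xi')$ be close, and write $\Phi_1b'=(z'',\xi'')$. Take the geodesic segment of length one with initial vector $z'$. Working in the universal cover, move its initial point to the nearby footpoint of $z$, keeping its endpoint fixed. This gives a one-sided route $s:z\to z''$. The segment depends smoothly on $(z,z')$ and is an orbit segment when $z=z'$. Therefore
$$\kappa(s)+|P_s\xi-\xi''|=O\bigl(d(b,b')\bigr),$$
uniformly by compactness. Appending $s$ to routes $z_0\to z$ gives
$$f(b)\le f(\Phi_1b')+C_L\,d(b,b') \tag{3}$$
for some constant $C_L$.

Fix $b\in\mathcal B$ and $t\in\mathbb R$. Recurrent points are dense by Poincaré's theorem, so there are $b_j\to b$ and $T_j\to\infty$ with $\Phi_{T_j}b_j\to b$. Apply (3), then (2), and then (3) to the pair $\Phi_{T_j+t-1}b_j$, $\Phi_{t-1}b$:
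$$f(b)\le f(\Phi_1b_j)+o(1)\le f(\Phi_{T_j+t-1}b_j)+o(1)\le f(\Phi_tb)+o(1).$$
Thus (2) holds for all real $t$, which means that $f$ is invariant. Now (3) says that $f$ is Lipschitz.

*Averaging.* Let $N$ be the rank of $V$. By the above,
$$u_L(z)=N\int_{|\xi|=1}f(z,\xi)\,\xi\,d\xi$$
is a Lipschitz invariant section.

Given $\varepsilon>0$, choose $\delta>0$ such that $|P_cp-p|\le\varepsilon$ for all routes $c:z_0\to z_0$ of cost less than $\delta$. If $L\delta\ge2|p|$, then
$$\langle p,\xi\rangle\le f(z_0,\xi)\le\langle p,\xi\rangle+\varepsilon .$$
For the first inequality, write $f(z_0,\xi)=f(\Phi_1(z_0,\xi))$ and use the orbit segment as a route. For the second, note that routes of cost at least $\delta$ contribute at most $-|p|$ to the supremum.

Since $N\int\langle p,\xi\rangle\,\xi\,d\xi=p$, we get $|u_L(z_0)-p|\le N\varepsilon$. The values at $z_0$ of Lipschitz invariant sections form a linear subspace of the finite-dimensional space $V_{x_0}$. This subspace is closed, so it contains $p$. ∎

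## 4. Invariant sections are polynomial

**Lemma 5.** *Let $V$ be a real bundle with curvature $F$, and let $u$ be a Lipschitz invariant section over $SM$. Expand $u=\sum_{k\geq0} u_k$ in spherical harmonics on each sphere $S_xM$. Then $u_k=0$ whenever*
$$\mu_k:=k(k+n-1)-n\|F\|^2>0 .$$
*In particular, $u(x,\cdot)$ is a polynomial for every $x$.*

*Proof.* Let $\mathcal H_k$ be the bundle whose fibre at $x$ consists of the harmonic homogeneous polynomials $T_xM\to V_x$ of degree $k$. Give it the induced connection. Inner products $(\cdot,\cdot)$ and norms of sections are those of $L^2(SM)$.

In an orthonormal frame $e_0,\dots,e_n$, write $v=\sum v_ie_i$, $\partial_i=\partial/\partial v_i$ and $\nabla_i=\nabla_{e_i}$. Then $X=\sum v_i\nabla_i$ is covariant differentiation along the geodesic flow.

Put $m_k=n+2k-1$. For $w\in\mathcal H_k$, taking the Laplacian in $v$ shows that $v_iw-m_k^{-1}|v|^2\partial_iw$ is harmonic. Hence, for a smooth section $w$ of $\mathcal H_k$,
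$$Xw=X_+w+|v|^2X_-w,\qquad X_-w=m_k^{-1}\sum_i\partial_i\nabla_iw, \tag{4}$$
where $X_\pm w$ is a section of $\mathcal H_{k\pm1}$. The same fact in degree $k+1$, together with the orthogonality of harmonics of different degrees, gives
$$(\partial_ih,w)=m_{k+1}(h,v_iw)\qquad(h\in\mathcal H_{k+1},\ w\in\mathcal H_k) \tag{5}$$
on each sphere.

*An identity.* We compute $I=\sum_i(\partial_iXw,\nabla_iw)$ in two ways. First differentiate (4):
$$\partial_iXw=\partial_iX_+w+2v_iX_-w+|v|^2\partial_iX_-w .$$
On the sphere, the last term is a harmonic of degree $k-2$, so it is orthogonal to $\nabla_iw$. By (5),
$$I=m_{k+1}\|X_+w\|^2+2\|X_-w\|^2 .$$

On the other hand, $\partial_iXw=\nabla_iw+\sum_jv_j\partial_i\nabla_jw$. The operator-valued tensor $(v_j\partial_i)$ is parallel, so integration by parts on $M$ gives
$$\sum_{i,j}(v_j\partial_i\nabla_jw,\nabla_iw)=\sum_{i,j}(v_j\partial_i\nabla_iw,\nabla_jw)-\sum_{i,j}\bigl(v_j\partial_iw,\mathcal R(e_j,e_i)w\bigr),$$
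where $\mathcal R$ is the curvature of $\mathcal H_k$. By (4), the first sum on the right equals $m_k\|X_-w\|^2$. Comparing the two expressions for $I$, we obtain
$$m_{k+1}\|X_+w\|^2-m_{k-1}\|X_-w\|^2=\|\nabla w\|^2-\sum_i\bigl(\partial_iw,\mathcal R(v,e_i)w\bigr). \tag{6}$$

*The curvature term.* If $R$ is the Riemann tensor, then $\mathcal R(a,b)w=F(a,b)w-\partial_{R(a,b)v}w$. The integrand of the last term in (6) does not depend on the frame. At a point $(x,v)\in SM$, choose $e_0=v$ and choose $e_1,\dots,e_n$ with $R(e_i,v)v=K_ie_i$. Then $K_i\le-1$, and
$$
\begin{aligned}
-\sum_i\langle\partial_iw,\mathcal R(v,e_i)w\rangle
&=\sum_{i=1}^n\Bigl(-K_i|\partial_iw|^2-\langle\partial_iw,F(v,e_i)w\rangle\Bigr)\\
&\ge\frac12\sum_{i=1}^n|\partial_iw|^2-\frac n2\|F\|^2|w|^2 .
\end{aligned}
$$
The last sum is the squared length of the spherical gradient of $w$, and its integral is $k(k+n-1)\|w\|^2$. Therefore
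$$m_{k+1}\|X_+w\|^2-m_{k-1}\|X_-w\|^2\ge\tfrac12\mu_k\|w\|^2. \tag{7}$$
Only first derivatives occur in (7), so by density it holds for all $H^1$ sections of $\mathcal H_k$.

*Conclusion.* Since $u$ is Lipschitz, its horizontal derivative $\nabla u$ lies in $L^2$. Parallel transport acts isometrically on the spheres, so $\nabla$ commutes with the projection onto each degree. Hence $u_k\in H^1$ and
$$\sum_k\|X_+u_k\|^2\le\sum_k\|\nabla u_k\|^2=\|\nabla u\|^2<\infty. \tag{8}$$

The component of degree $k-1$ of the equation $Xu=0$ reads $X_-u_k=-X_+u_{k-2}$, where $k\ge1$ and $u_{-1}=0$. With $a_k=m_{k+1}\|X_+u_k\|^2$, inequality (7) becomes
$$a_k-a_{k-2}\ge\tfrac12\mu_k\|u_k\|^2 .$$
Suppose $\mu_k>0$ and $u_k\ne0$. Since $\mu_k$ increases with $k$, we have $0<a_k\le a_{k+2}\le\cdots$. Then
$$\sum_{j\ge0}\|X_+u_{k+2j}\|^2\ge a_k\sum_{j\ge0}\frac1{n+2k+4j+1}=\infty,$$
contradicting (8). So $u_k=0$ in $L^2$, and by continuity $u_k$ vanishes everywhere. ∎

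## 5. Proofs of the theorems

### Proof of Theorem 2

Choose $z_0=(x_0,v_0)$ tangent to a closed geodesic. Let $H$ be the set of all limits of pairs $(P^1_{c_j},P^2_{c_j})$, where $c_j:z_0\to z_0$ are routes with $\kappa(c_j)\to0$. It is a closed subset of the product of the isometry groups of the two fibres at $x_0$. It is non-empty by the choice of $z_0$, and closed under products because cost is subadditive. A non-empty closed subsemigroup of a compact group is a subgroup, so $H$ is a compact group.

By Lemma 3, $\operatorname{tr}h_1=\operatorname{tr}h_2$ for all $(h_1,h_2)\in H$. Real or complex representations of a compact group with the same character are isomorphic. By polar decomposition, there is therefore an $\mathbb F$-linear isometry $p$ of $(E_1)_{x_0}$ onto $(E_2)_{x_0}$ such that
$$h_2\,p\,h_1^{-1}=p\qquad\text{for all }(h_1,h_2)\in H .$$

Regard $V=\operatorname{Hom}_{\mathbb F}(E_1,E_2)$ as a real bundle. Its parallel transport is $P_cp=P^2_c\,p\,(P^1_c)^{-1}$. By compactness and the definition of $H$, the vector $p$ satisfies the hypothesis of Lemma 4. We obtain a Lipschitz invariant section $u$ with $u(z_0)=p$.

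The function $|u^*u-\mathrm{Id}|^2$ on $SM$ is Lipschitz and invariant. By Lemma 5 for the trivial line bundle, where $F=0$, it depends only on $x$. Being constant along geodesics, it is constant, and it vanishes at $z_0$. So every $u(x,v)$ is an isometry.

Let $r\le q(n)$ be the common real rank of $E_1$ and $E_2$. For a unit vector $\eta\in(E_1)_x$, Lemma 5 shows that $v\mapsto u(x,v)\eta$ is a polynomial map $\mathbb S^n\to\mathbb S^{r-1}$. It is constant by the definition of $q(n)$, or by connectedness if $r=1$. So $u$ depends only on $x$.

Invariance now says that $u(\exp_xa)$ is the parallel transport of $u(x)$ along $t\mapsto\exp_x(ta)$, for all $x\in M$ and $a\in T_xM$. Hence $u$ is smooth and $\nabla u=0$. Thus $E_1\cong E_2$. ∎

### Proof of Theorem 1

As in [5], we use the Duistermaat–Guillemin trace formula [10, Theorem 4.5] in its vector bundle form; see also [9, 12].

> **Trace formula.** Let $\lambda_j$ be the eigenvalues of $\nabla^*\nabla$ on a bundle over the negatively curved manifold $M$, and let $\ell>0$. Near $t=\ell$, the distribution $\sum_je^{-it\sqrt{\lambda_j}}$ is a multiple of $(t-\ell-i0)^{-1}$ plus a locally integrable function. Up to a universal non-zero factor, the coefficient is
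> $$\sum_{\gamma}\frac{\ell^\sharp(\gamma)\,\operatorname{tr}P_\gamma}{|\det(\mathrm{Id}-\Pi_\gamma)|^{1/2}} .$$
> The sum runs over the oriented closed geodesics of length $\ell$. Here $\ell^\sharp(\gamma)$ is the primitive length and $\Pi_\gamma$ is the linearized Poincaré map.

Suppose the length spectrum is simple and $\ell$ is the length of $\gamma$. The sum then has two terms, coming from $\gamma$ and its reverse. They have the same positive weight, which depends only on the metric, and their traces are complex conjugates. So the spectrum determines $\operatorname{Re}\operatorname{tr}P_\gamma$ for every closed geodesic $\gamma$.

(a) For real bundles the traces are real, so isospectrality gives $E_1\cong E_2$ by Theorem 2. The converse is clear.

(b) The bundles $B$ and $\overline B$ are isospectral, so the condition is sufficient. Conversely, let $E_1,E_2$ be isospectral. Their underlying real bundles have the same eigenvalues with doubled multiplicities, so they are isomorphic by (a). Complexifying gives
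$$E_1\oplus\overline{E_1}\cong E_2\oplus\overline{E_2}.$$
By Schur's lemma for the holonomy representation, every bundle is a direct sum of irreducible bundles with uniquely determined multiplicities. Write $E_1\cong A\oplus B$ and $E_2\cong A\oplus B'$, where $B$ and $B'$ have no irreducible summand in common. Cancelling $A\oplus\overline A$ gives
$$B\oplus\overline B\cong B'\oplus\overline{B'}.$$
Hence $B'$ is a summand of $\overline B$ and has the same rank. So $B'\cong\overline B$. ∎
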